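\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{A Short Proof of the High Density Limit\\
for the Fermi Polaron with Infinite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\frenchspacing

\begin{abstract}
We study an ideal Fermi gas in a periodic two-dimensional box with one fixed
point scatterer. Linden and Mitrouskas proved that at high density the scatterer
changes the ground state energy by Chevy's polaron energy, up to a relative
error that is small uniformly in the size of the box. We give a short,
elementary proof of their theorem. It also lowers the relative error from
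$1/\sqrt{\log\mu}$ to $\log\log\mu/\log\mu$, where $\mu$ is the Fermi energy in
units of the binding energy. We write the energy shift as the length of a subset
of the real line and compare this set with two superlevel sets of a rational
function, whose lengths are given by Boole's identity. No many-body estimate is
needed.
\end{abstract}

\section{Introduction}

Let $N$ identical, mutually non-interacting fermions move in the periodic box
$\Omega=[-L/2,L/2]^2$, with an attractive point scatterer at the origin. This is
the \textit{Fermi polaron} with an impurity of infinite mass. Its formal
Hamiltonian on $\bigwedge^N L^2(\Omega)$ is
\[
   \sum_{i=1}^N \bigl(-\Delta_{x_i}-g\,\delta(x_i)\bigr).
\]
Throughout, $k$ ranges over $\frac{2\pi}{L}\Z^2$. For a \textit{Fermi energy}
$\mu$, the particle number, density and ground state energy of the free gas are
\[
   N(\mu):=\#\{k : k^2\le\mu\},\qquad
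   \rho(\mu):=\frac{N(\mu)}{L^2},\qquad
   E_0(\mu):=\sum_{k^2\le\mu}k^2 .
\]

The expression $-\Delta-g\delta$ is realized by a self-adjoint operator $h$ on
$L^2(\Omega)$, specified by its binding energy $E_B<0$. As in \cite{LM}, it is
defined by the resolvent formula
\begin{equation}\label{resolvent}
   (h-z)^{-1}=(-\Delta-z)^{-1}
   +\frac{|\gamma_z\rangle\langle\gamma_{\bar z}|}
         {(E_B-z)\langle\gamma_{E_B},\gamma_z\rangle},
   \qquad
   \gamma_z(x):=\frac1L\sum_k\frac{e^{ikx}}{k^2-z}.
\end{equation}
Let $H_\mu$ be the restriction of $d\Gamma(h)$ to
$\bigwedge^{N(\mu)}L^2(\Omega)$, and let $E(\mu):=\min\sigma(H_\mu)$.

We want to compare $E(\mu)-E_0(\mu)$ with the \textit{polaron energy}
$e_P(\mu)$. By definition, this is the lowest solution $e$ of the
\textit{polaron equation}
\begin{equation}\label{polaron}
   -e=\frac1{L^2}\sum_{k^2\le\mu}\frac{1}{G_\mu(-k^2-e)},
\end{equation}
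where
\[
   G_\mu(\tau):=\frac1{L^2}\sum_k
   \left(\frac1{k^2-E_B}-\frac{\chi_{(\mu,\infty)}(k^2)}{k^2+\tau}\right),
   \qquad \tau>-\mu .
\]
The series converges locally uniformly, and $G_\mu$ is continuous and
increasing.

The \textbf{main result} of this note is a short proof of
\begin{equation}\label{informal}
   E(\mu)=E_0(\mu)+e_P(\mu)
   +\OO\Bigl(|e_P(\mu)|\,\frac{\log\log\mu}{\log\mu}\Bigr)
   \qquad(\mu\to\infty),
\end{equation}
uniformly in large $L$.

Equation \eqref{polaron} comes from a variational ansatz of Chevy \cite{Chevy}.
Griesemer and Linden \cite{GL} turned it into a rigorous upper bound by means of
a many-body Birman--Schwinger principle. The closest earlier work is that of
Linden and Mitrouskas \cite{LM}, who proved \eqref{informal} with relative error
$1/\sqrt{\log\mu}$. They start from the principle of \cite{GL}, apply a second
Birman--Schwinger argument and positivity estimates in Fock space, and then
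solve a perturbed polaron equation. Mitrouskas \cite{M} extended that method to
impurities of finite mass $M>1.225$, where he obtained the relative error
$1/\log\mu$ with constants that may depend on $M$.

We work with the eigenvalues of $h$ instead. It is pointed out in \cite{LM} that
interlacing alone gives only $E(\mu)\ge E_0(\mu)+E_B-\mu$, which misses the
correct order by a logarithm. Our observation is that the logarithm, together
with the correct constant, is supplied by an identity of Boole \cite{Boole},
which amounts to the formula for the sum of the roots of a polynomial. It gives
\begin{equation}\label{sandwich}
   \frac{\rho(\mu)}{G_\mu(|E_B|)}
   \;\le\;E_0(\mu)-E(\mu)\;\le\;
   \frac{\rho(\mu)}{G_\mu(s-\mu)}+s
\end{equation}
for every $s>0$ with $G_\mu(s-\mu)>0$, without locating any individual
eigenvalue. Because $G_\mu$ grows logarithmically, $s$ can be chosen so that
both bounds agree with $|e_P(\mu)|$ to leading order.

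The one-body point of view itself is not new. In infinite volume, physicists
compute the energy shift from the scattering phase by Fumi's theorem; see
\cite{ZBP} for the present model. On a fixed torus, Rudnick and Uebersch\"ar
\cite{RU,U} bounded the sum of the eigenvalue shifts by $\OO(\mu/\log\mu)$,
using a trace formula and a Tauberian argument. Two steps of our proof have
counterparts in \cite[Lemmas 5.2 and 5.3]{LM}: the logarithmic asymptotics of
$G_\mu$, and the use of monotonicity to bracket $e_P(\mu)$. We prove both in the
form we need, and use no result of the papers above.

Section~\ref{sec:main} states the theorem. Section~\ref{sec:upper} introduces
Boole's identity and derives the upper bound on $E(\mu)$ in \eqref{sandwich},
and Section~\ref{sec:lower} gives the lower bound. The proof is completed in
Section~\ref{sec:limit}. Two standard facts, about the spectrum of $h$ and about
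lattice points in a disc, are proved in the appendices.

\section{Main result}\label{sec:main}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $L>0$,
$\mu>0$ and $E_B<0$ satisfy $L^2|E_B|\ge1$ and
$\widetilde\mu:=\mu/|E_B|\ge c$. Then \eqref{polaron} has a lowest solution
$e_P(\mu)<0$, and
\begin{equation}\label{mainbound}
   \bigl|E(\mu)-E_0(\mu)-e_P(\mu)\bigr|
   \;\le\; C\,|e_P(\mu)|\,\frac{\log\log\widetilde\mu}{\log\widetilde\mu}
   \;\le\; C\,\frac{|e_P(\mu)|}{\sqrt{\log\widetilde\mu}} .
\end{equation}
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item (Comparison) The bound by the last expression in \eqref{mainbound} is
\cite[Theorem 2.1]{LM}, under the same hypotheses. The second inequality is just
$\log y\le\sqrt y$.

\item (Thermodynamic and weak coupling limits) The constants depend on neither
$L$ nor $E_B$. One may therefore fix $\mu$, let $L\to\infty$, and then let
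$E_B\nearrow0$.

\item (Sign of the error) It is also known that $E(\mu)\le E_0(\mu)+e_P(\mu)$
\cite{GL,LM}. This inequality is not part of the theorem, and we neither use nor
reprove it.
\end{enumerate}
\end{remarks}

\section{Preliminaries and upper bound}\label{sec:upper}

Replacing $(L,\mu,E_B)$ by $(L\sqrt{|E_B|},\widetilde\mu,-1)$ divides $E$, $E_0$
and the solutions of \eqref{polaron} by $|E_B|$. So from now on we assume
\[
   E_B=-1 .
\]
Let $0=t_0<t_1<\cdots$ be the distinct eigenvalues of $-\Delta$, let $r_j$ be
the multiplicity of $t_j$, and put $t_{-1}:=-\infty$. Fix $m$ by
$t_m\le\mu<t_{m+1}$, and define the rational function
\[
   B_\mu(x):=\frac1{L^2}\sum_{k^2\le\mu}\frac1{k^2-x}
   =\frac1{L^2}\sum_{j=0}^m\frac{r_j}{t_j-x}.
\]
Subsets of $\R$ defined by an inequality for $B_\mu$ are understood to exclude
its poles, and $|X|$ is the Lebesgue measure of $X$.

The scatterer moves one copy of each $t_j$, $j\le m$, down to the next solution
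of $B_\mu(x)=G_\mu(-x)$, and leaves the other copies in place. Adding up the
displacements gives
\begin{equation}\label{shift}
   E_0(\mu)-E(\mu)=|X_\mu|,\qquad
   X_\mu:=\{x<t_m : B_\mu(x)>G_\mu(-x)\}.
\end{equation}
We derive this from \eqref{resolvent} in Appendix~A. If $G_\mu(-x)$ is replaced
by a positive constant, the measure can be computed exactly.

\begin{lemma}[Boole's identity]\label{boole}
For every $a>0$,
\[
   \bigl|\{x\in\R : B_\mu(x)>a\}\bigr|=\frac{\rho(\mu)}{a}.
\]
\end{lemma}

\begin{proof}
We recall the classical argument \cite{Boole,Loomis}. For $0\le j\le m$, the
function $B_\mu$ increases strictly on $(t_{j-1},t_j)$ from $-\infty$ (from $0$
if $j=0$) to $+\infty$. It is negative on $(t_m,\infty)$. Hence $\{B_\mu>a\}$ is
the disjoint union of intervals $(x_j,t_j)$, $0\le j\le m$, with
$B_\mu(x_j)=a$. It follows that
\[
   \Bigl(1+\frac1{aL^2}\sum_{j=0}^m\frac{r_j}{x-t_j}\Bigr)\prod_{j=0}^m(x-t_j)
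   =\prod_{j=0}^m(x-x_j),
\]
because both sides are monic polynomials of degree $m+1$ that vanish at
$x_0,\dots,x_m$. Comparing the coefficients of $x^m$ gives
$\sum_j(t_j-x_j)=\rho(\mu)/a$.
\end{proof}

We can now prove the \textbf{upper bound}
\begin{equation}\label{upper}
   E(\mu)\le E_0(\mu)-\frac{\rho(\mu)}{G_\mu(1)}.
\end{equation}
By definition, $G_\mu(1)=B_\mu(-1)>0$. Suppose that $B_\mu(x)>G_\mu(1)$. Then
$x<t_m$, since $B_\mu<0$ on $(t_m,\infty)$, and $x>-1$, since $B_\mu$ increases
on $(-\infty,0)$. Therefore $G_\mu(-x)\le G_\mu(1)<B_\mu(x)$, and we have shown
\[
   \{B_\mu>G_\mu(1)\}\subseteq X_\mu .
\]
Now \eqref{shift} and Lemma~\ref{boole} give \eqref{upper}.

\section{Level set argument for the lower bound}\label{sec:lower}

The same comparison works in the other direction once an interval below the
Fermi energy is set aside. That interval contributes at most its length, however
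many eigenvalues it contains. This is why no spectral gap is needed.

\begin{lemma}\label{lower}
If $s>0$ and $G_\mu(s-\mu)>0$, then
\[
   E(\mu)\ge E_0(\mu)-\frac{\rho(\mu)}{G_\mu(s-\mu)}-s .
\]
\end{lemma}

\begin{proof}
If $x\in X_\mu$ and $x\le\mu-s$, then $B_\mu(x)>G_\mu(-x)\ge G_\mu(s-\mu)$.
Hence
\[
   X_\mu\subseteq\{B_\mu>G_\mu(s-\mu)\}\cup(\mu-s,\mu),
\]
and the claim follows from \eqref{shift} and Lemma~\ref{boole}.
\end{proof}

\section{High density limit}\label{sec:limit}

In this section $L\ge1$ and $\ell:=\log\mu$. All constants, including those in
$\OO(\cdot)$ and in the phrase ``for large $\mu$'', are absolute.
Theorem~\ref{main} follows from the next lemma: subtract (b) from (a), and note
that (b) gives $|e_P(\mu)|\ge\mu/(2\ell)$ for large $\mu$.

\begin{lemma}\label{asymptotics}
For large $\mu$, equation \eqref{polaron} has a lowest solution $e_P(\mu)$, and
\begin{enumerate}[label=(\alph*)]
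\item $E_0(\mu)-E(\mu)=\mu/\ell+\OO(\mu\,\ell^{-2}\log\ell)$,
\item $-e_P(\mu)=\mu/\ell+\OO(\mu\,\ell^{-2}\log\ell)$.
\end{enumerate}
\end{lemma}

The only property of the lattice that enters is Gauss's estimate (Appendix~B),
\begin{equation}\label{gauss}
   R(t):=4\pi\rho(t)-t=\OO(1+\sqrt t\,),\qquad t\ge0 .
\end{equation}
We first use it to evaluate $G_\mu$.

\begin{lemma}\label{G}
If $\mu\ge1$ and $\mu+\tau\ge\sqrt\mu$, then
$4\pi G_\mu(\tau)=\log(\mu+\tau)+\OO(1)$.
\end{lemma}

\begin{proof}
For $K>\mu$, summation by parts gives
\begin{align*}
   \frac{4\pi}{L^2}\sum_{k^2\le K}\frac1{k^2+1}
   &=\log(K+1)+\frac{R(K)}{K+1}+\int_0^K\frac{R(t)\,dt}{(t+1)^2},\\
   \frac{4\pi}{L^2}\sum_{\mu<k^2\le K}\frac1{k^2+\tau}
   &=\log\frac{K+\tau}{\mu+\tau}+\frac{R(K)}{K+\tau}-\frac{R(\mu)}{\mu+\tau}
     +\int_\mu^K\frac{R(t)\,dt}{(t+\tau)^2}.
\end{align*}
Subtracting and letting $K\to\infty$, we find
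\[
   4\pi G_\mu(\tau)-\log(\mu+\tau)
   =\int_0^\infty\frac{R(t)\,dt}{(t+1)^2}+\frac{R(\mu)}{\mu+\tau}
    -\int_\mu^\infty\frac{R(t)\,dt}{(t+\tau)^2}.
\]
The first two terms are $\OO(1)$ by \eqref{gauss}. In the third we have
$1\le t\le\mu+(t+\tau)$, so $R(t)=\OO(\sqrt\mu+\sqrt{t+\tau}\,)$. That term is
therefore $\OO\bigl(\sqrt\mu\,(\mu+\tau)^{-1}+(\mu+\tau)^{-1/2}\bigr)=\OO(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{asymptotics}]
Take $s:=\mu/\ell^2$, which exceeds $\sqrt\mu$ for large $\mu$. By
\eqref{gauss} and Lemma~\ref{G},
\[
   4\pi\rho(\mu)=\mu+\OO(\sqrt\mu\,),\quad
   4\pi G_\mu(\mu)=\ell+\OO(1),\quad
   4\pi G_\mu(s-\mu)=\ell-2\log\ell+\OO(1).
\]
So for large $\mu$ we have $G_\mu(s-\mu)>0$, and the numbers
$z_-:=\rho(\mu)/G_\mu(\mu)$ and $z_+:=\rho(\mu)/G_\mu(s-\mu)$ satisfy
\begin{equation}\label{zpm}
   z_\pm=\frac\mu\ell+\OO\Bigl(\frac{\mu\log\ell}{\ell^2}\Bigr),
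   \qquad s\le z_-\le z_+\le\mu .
\end{equation}

(a) Since $0<G_\mu(1)\le G_\mu(\mu)$, the bound \eqref{upper} and
Lemma~\ref{lower} give
\[
   z_-\le E_0(\mu)-E(\mu)\le z_++s .
\]
Now apply \eqref{zpm}.

(b) With $z=-e$, equation \eqref{polaron} reads $z=P(z)$, where
\[
   P(z):=\frac1{L^2}\sum_{k^2\le\mu}\frac1{G_\mu(z-k^2)} .
\]
For $z\ge s$ every denominator is at least $G_\mu(s-\mu)>0$, so $P$ is
continuous and decreasing on $[s,\infty)$. For $s\le z\le\mu$ every denominator
is also at most $G_\mu(\mu)$. Thus $P$ maps $[s,\mu]$ into its subinterval
$[z_-,z_+]$, and has a fixed point there. As $P$ is decreasing, there is no
larger fixed point. Hence \eqref{polaron} has a lowest solution, and
$z_-\le-e_P(\mu)\le z_+$. Again \eqref{zpm} gives the claim.
\end{proof}

\section*{Appendix A}

We verify \eqref{shift}. The description of the spectrum of $h$ behind it is
classical, see \cite{CdV,RU}. (Below $t_m$, the indicator function of $X_\mu$ is
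Krein's spectral shift function, up to sign.) Consider the meromorphic function
\[
   F(z):=\frac1{L^2}\sum_k\left(\frac1{k^2+1}-\frac1{k^2-z}\right).
\]
Its poles are the $t_j$, and they are simple. At all other real points $F'<0$.
Moreover, $F(-1)=0$, and for $j\ge1$ the function $F$ runs from $+\infty$ to
$-\infty$ on $(t_{j-1},t_j)$. So for each $j\ge0$ it has exactly one zero
$\lambda_j\in(t_{j-1},t_j)$, and this zero is simple. Since
$F(x)=G_\mu(-x)-B_\mu(x)$ for $x<\mu$,
\begin{equation}\label{intervals}
   X_\mu=\bigcup_{j=0}^m(\lambda_j,t_j).
\end{equation}

By \eqref{resolvent}, $h$ has compact resolvent. The denominator of the rank-one
term in \eqref{resolvent} is $L^2F(z)$, and its numerator has trace
$\sum_k(k^2-z)^{-2}=-L^2F'(z)$. Therefore
\[
   \operatorname{Tr}\bigl[(z-h)^{-1}-(z+\Delta)^{-1}\bigr]=\frac{F'(z)}{F(z)} .
\]
Integrate this over a small circle around $x\in\R$ and divide by $2\pi i$. The
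left side gives $\dim\ker(h-x)-\dim\ker(-\Delta-x)$. The right side gives $1$ if
$x$ is one of the $\lambda_j$, $-1$ if it is one of the $t_j$, and $0$
otherwise.

The eigenvalues of $h$ in $(-\infty,t_m]$ are thus $\lambda_j$ with multiplicity
one and $t_j$ with multiplicity $r_j-1$, for $0\le j\le m$. There are exactly
$N(\mu)$ of them, so their sum is the fermionic ground state energy $E(\mu)$.
Hence $E_0(\mu)-E(\mu)=\sum_{j=0}^m(t_j-\lambda_j)$, which equals $|X_\mu|$ by
\eqref{intervals}.

\section*{Appendix B}

We verify \eqref{gauss}. Center a lattice square of side $2\pi/L$ at each $k$
with $k^2\le t$. The union of these squares has area $4\pi^2\rho(t)$. With
$d:=\sqrt2\,\pi/L$, it lies in the closed disc of radius $\sqrt t+d$ about the
origin, and it contains the disc of radius $\sqrt t-d$ if $\sqrt t\ge d$.
Comparing areas gives
\[
   |4\pi\rho(t)-t|\le2d\sqrt t+d^2 .
\]
This proves \eqref{gauss}, because $d\le\sqrt2\,\pi$ for $L\ge1$.

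\begin{thebibliography}{99}

\bibitem{Boole} G.~Boole, \emph{On the comparison of transcendents, with certain
applications to the theory of definite integrals}, Philos. Trans. Roy. Soc.
London \textbf{147} (1857), 745--803.

\bibitem{Chevy} F.~Chevy, \emph{Universal phase diagram of a strongly
interacting Fermi gas with unbalanced spin populations}, Phys. Rev. A
\textbf{74} (2006), 063628.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Pseudo-laplaciens I}, Ann. Inst.
Fourier \textbf{32} (1982), 275--286.

\bibitem{GL} M.~Griesemer and U.~Linden, \emph{Spectral theory of the Fermi
polaron}, Ann. Henri Poincar\'e \textbf{20} (2019), 1931--1967.

\bibitem{LM} U.~Linden and D.~Mitrouskas, \emph{High density limit of the Fermi
polaron with infinite mass}, arXiv:1807.06365 (2018).

\bibitem{Loomis} L.~H.~Loomis, \emph{A note on the Hilbert transform}, Bull.
Amer. Math. Soc. \textbf{52} (1946), 1082--1086.

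\bibitem{M} D.~Mitrouskas, \emph{Weak coupling limit for the ground state energy
of the 2D Fermi polaron}, arXiv:2012.09621. Journal version: Arch. Ration. Mech.
Anal. \textbf{249} (2025), article 30.

\bibitem{RU} Z.~Rudnick and H.~Uebersch\"ar, \emph{On the eigenvalue spacing
distribution for a point scatterer on the flat torus}, Ann. Henri Poincar\'e
\textbf{15} (2014), 1--27; arXiv:1208.5920.

\bibitem{U} H.~Uebersch\"ar, \emph{Quantum chaos for point scatterers on flat
tori}, arXiv:1212.1086 (2012).

\bibitem{ZBP} S.~Z\"ollner, G.~M.~Bruun and C.~J.~Pethick, \emph{Polarons and
molecules in a two-dimensional Fermi gas}, Phys. Rev. A \textbf{83} (2011),
021603(R); arXiv:1011.3729.

\end{thebibliography}

\end{document}
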